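# Quantum simulation in the semi-classical regime with crossing energy surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the gate complexity of the semi-classical Schrödinger equation with an $N\times N$ Hermitian potential, the standard model of nonadiabatic molecular dynamics. For analytic potentials, the wave function at time $t$ is produced with error $\varepsilon$ by
$$\big(1+t+tF^{2/3}\hbar^{-1/3}\big)\,\mathrm{polylog}\frac{2+t}{\hbar\varepsilon}$$
gates, where $F$ bounds the gradient of the traceless part of the potential. Nothing is assumed about spectral gaps or crossings. Earlier bounds for this problem are of order $t/\hbar$. The scalar equation is the case $F=0$, where the factor $(\varepsilon\hbar)^{-1/2}$ of Jin, Li and Liu becomes polylogarithmic. Conversely, $T$ iterations of any quantum circuit can be embedded in an instance with $t=1$ and $\hbar^{-1}=T^3$, up to a factor polynomial in the circuit size and $\log T$. The exponent $1/3$ therefore cannot be lowered without speeding up every iterated circuit, and predicting an electronic population at unit time is PSPACE-complete.

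## 1 Introduction

The equation studied here is
$$i\hbar\,\partial_t\psi=H\psi,\qquad H=-\frac{\hbar^2}{2}\Delta+V(x),\qquad x\in\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d,\tag{1}$$
where $0<\hbar\le1$, $\psi(t,x)\in\mathbb C^N$ and $V(x)$ is Hermitian. In molecular dynamics, $\hbar^2$ is the electron-to-nucleus mass ratio and $N$ is the number of electronic states retained. The Born–Oppenheimer approximation gives $N=1$. It fails where eigenvalues of $V$ approach each other, for example at conical intersections.

For $N=1$, Jin, Li and Liu [1] analysed the splitting of $H/\hbar$ into $A=-\hbar\Delta/2$ and $B=V/\hbar$. Up to logarithms, they obtained $O((\varepsilon\hbar)^{-1/2})$ gates for Strang splitting and $O((\varepsilon\hbar)^{-1/p})$ for a method of order $p$. For observables they obtained $O(\varepsilon^{-1/2})$ gates per run. Three obstacles stand in the way of a better and more general bound.

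- Both $A$ and $B$ have size $\hbar^{-1}$ on the solution, so methods governed by operator norms cost $t/\hbar$.
- Splitting does better only because of cancellations in commutators, and these are lost for $N>1$. The commutator $[B,[B,A]]$ then contains $\hbar^{-1}[V,\nabla V]\cdot\nabla$, which has size $\hbar^{-2}$. More generally $\mathrm{ad}_B^pA$ has size $\hbar^{-p}$, so commutator bounds require steps of length $O(\hbar)$ at every order.
- The eigenvectors of $V$ are singular at crossings, so adiabatic expansions do not apply uniformly.

**Related works.** For scalar potentials and fixed times, observables allow step sizes independent of $\hbar$ [2–5]. Fang and Qu [6] extended this to splittings of any order. Jin and Ma [7] recently gave an $\hbar$-uniform algorithm for observables of suitable mixed states, again for scalar $V$. None of these results controls the wave function uniformly in $\hbar$. Interaction-picture methods [8, 9] are logarithmic in $1/\varepsilon$ but linear in $t/\hbar$. Algorithms designed for matrix potentials [10–12] use product formulas. We know of no bound below order $t/\hbar$ for general matrix potentials.

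**Our contributions.** Theorem 6 gives the bound in the abstract, with polynomial dependence on $d$ and $N$. Theorem 9 is its converse. Together they show that simulating (1) is equivalent, up to factors polynomial in the input size, to iterating a small circuit about $t\hbar^{-1/3}$ times.

The algorithm lifts the wave function to phase space, transports it classically, and corrects the result by a convergent series. Several ingredients are borrowed:

- The leading term is a frozen Gaussian propagator [13], and the transport is the Koopman–van Hove flow [14].
- Correcting a wave-packet parametrix through a Volterra equation is standard in microlocal analysis [15].
- Classical trajectories were computed in superposition in [16], and the summation of the series follows [8, 17].
- The lower bound uses Howland's clock [19], truncated in the spirit of [20]. The link between fast-forwarding and PSPACE is due to Atia and Aharonov [21].

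## 2 Quantum algorithms for the coupled Schrödinger equation

The potential is given as a finite Fourier sum with rational coefficients. Analytic and smooth potentials are reduced to this form in Corollary 7. Write
$$V(x)=\sum_\kappa V_\kappa e^{i\kappa\cdot x},\qquad v=\frac{\operatorname{tr}V}{N},\qquad W=V-vI,\qquad F=\sum_\kappa|\kappa|\,\|W_\kappa\| .$$
The *size parameter* $n$ is any integer that bounds the number of terms, the bit lengths of the input numbers, and
$$d,\quad N,\quad \max|\kappa|,\quad \sum_\kappa\|V_\kappa\|,\quad \log_2\frac{2+t}{\hbar\varepsilon}.$$
We may assume that $n$ exceeds any given absolute constant.

Let $U(s)=e^{-isH/\hbar}$ and $e_k=(2\pi)^{-d/2}e^{ik\cdot x}$. Let $\Pi_P$ project onto the modes with $\hbar|k|\le P$. States are stored by their Fourier coefficients, and a quantum Fourier transform (QFT) converts them to grid values.

A circuit *block-encodes* $X$ with normalization $\alpha$ and error $\delta$ if its top-left block is within $\delta$ of $X/\alpha$. Normalizations multiply under products, add under linear combinations, and can be increased at will [22].

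All classical computations are done reversibly and then uncomputed. In particular, suppose that an $N\times N$ matrix of norm at most $2\alpha/3$ can be computed from the contents of a register. It can then be block-encoded with normalization $\alpha$, by computing a unitary dilation and applying its factorization into two-level rotations.

### 2.1 Spatial resolution and two subroutines

We first show that the momentum stays bounded for all time, up to an exponentially small tail.

**Lemma 1.** *For $P\ge n$, an integer $b\ge1$ and all real $s$,*
$$\|(1-\Pi_{3(P+bn)})U(s)\Pi_P\|\le2^{-b}.$$

*Proof.* Put $R=P+bn$ and $E=R^2/2+n$, and take a unit vector $\psi_0\in\operatorname{Ran}\Pi_P$. Multiplication by $V$ changes $\hbar|k|$ by at most $n$. Hence $\|H^jU(s)\psi_0\|=\|H^j\psi_0\|\le E^j$ for $j\le b$.

Let $Q_l=1-\Pi_{3R-ln}$. For $l\le b$, the kinetic energy is at least $2R^2$ on the range of $Q_l$, and $Q_lV=Q_lVQ_{l+1}$. Therefore
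$$\|Q_l\phi\|\le(2R^2)^{-1}\big(\|Q_lH\phi\|+n\|Q_{l+1}\phi\|\big).$$
Iterating $b$ times gives $\|Q_0U(s)\psi_0\|\le((E+n)/2R^2)^b\le2^{-b}$. ∎

The next lemma turns a Volterra equation into a circuit. It will be used twice.

**Lemma 2.** *Let $2^{-b}\le\delta\le1$. Let $Y(s)$, $0\le s\le\tau\le1$, be a continuous family of contractions on $\mathrm{poly}(b)$ qubits with*
$$\Big\|Y(s)-K_0(s)-\int_0^sK_1(s,s')Y(s')\,ds'\Big\|\le\delta .$$
*Assume that $K_0$ and $K_1$ are Lipschitz in time with constants $2^{\mathrm{poly}(b)}$. Assume that they have block encodings of size $\mathrm{poly}(b)$, which read the times from a register, with error $\delta$ and normalizations $3/2$ and $\Lambda\le1/(4\tau)$.*

*Then there is a circuit of size $\mathrm{poly}(b)$ with the following property. Whenever unit vectors $\phi,\phi'$ satisfy $\|Y(\tau)\phi-\phi'\|\le\delta$, it maps $\phi\otimes|0\rangle$ to within $O(\delta^{1/4})$ of $\phi'\otimes|0\rangle$.*

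*Proof.* Since $\tau\|K_1\|\le1/2$, repeated substitution gives
$$Y(\tau)=\sum_{j<b}\int_{\tau>s_1>\dots>s_j>0}K_1(\tau,s_1)\cdots K_1(s_{j-1},s_j)K_0(s_j)\,ds+O(\delta).$$
Write each term as an integral over $[0,\tau]^j$, with an indicator for the ordering. Replace it by a Riemann sum with $2^{\mathrm{poly}(b)}$ points per axis.

Each sum is a uniform average, so the whole linear combination has normalization at most $\frac32\sum_j4^{-j}=2$. The encoding errors add up to $O(\delta)$. We thus block-encode $Y=Y(\tau)$ with normalization $2$.

One round of oblivious amplitude amplification [17] produces the block $\frac32Y-\frac12YY^\dagger Y+O(\delta)$. As $Y$ is a contraction, $\|Y^\dagger\phi'-\phi\|^2\le2\delta$. The block therefore sends $\phi$ to $\phi'+O(\delta^{1/2})$. By unitarity, the rest of the output has norm $O(\delta^{1/4})$. ∎

Along a single trajectory, the electronic state obeys an ordinary differential equation with frequencies of order $1/\hbar$. We solve it in the adiabatic frame [18]. No gap is needed, because in one variable the eigenprojections have polynomially bounded variation.

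**Lemma 3.** *Let $\Omega(s)$ be a Hermitian $N\times N$ matrix polynomial. Suppose that $N$ and its degree are at most $b$, and that its coefficients have entries in $2^{-b}\mathbb Z[i]$ of modulus at most $2^b$. Let $i\dot u=\Omega u$ with $u(0)=I$. A single circuit of size $\mathrm{poly}(b)$, reading $\Omega$ from a register, applies $u(1)$ with error $2^{-b}$.*

*Proof.* *Simple eigenvalues.* The discriminant of $\Omega(0)+\eta\operatorname{diag}(1,\dots,N)$ is a nonzero polynomial in $\eta$ of degree less than $N^2$. It is therefore nonzero at some $\eta=j2^{-4b-4}$ with $0\le j\le N^2$. Adding this diagonal term to $\Omega$ changes $u(1)$ by at most $2^{-b-4}$.

We may now assume that $D(s)=\prod_{j<k}(\lambda_j(s)-\lambda_k(s))^2$ is a nonzero polynomial, where the $\lambda_j$ are the eigenvalues of $\Omega$. It has degree $m\le bN^2$ and coefficients of $\mathrm{poly}(b)$ bits.

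*Partition.* Choose a power of two $\rho=2^{-\mathrm{poly}(b)}$ with $7m\rho\sup_{[0,1]}\|\Omega\|\le2^{-b-2}$. Approximate the zeros of $D$ to within $\rho/2$, which takes polynomial time [23]. Starting from $[0,1]$, treat each dyadic interval $I$ as follows.

- Keep $I$ if no approximate zero lies within $3|I|$ of its centre.
- Otherwise bisect $I$ if $|I|>\rho$, and discard it if $|I|=\rho$.

Each zero obstructs at most seven intervals per level. So $\mathrm{poly}(b)$ intervals are kept, and the discarded ones have total length at most $7m\rho$. On those we apply the identity.

*Variation of the projections.* For a kept interval $I$, the concentric disc of radius $2|I|$ stays at distance at least $\rho/2$ from the zeros of $D$. On this disc $|D|\ge2^{-\mathrm{poly}(b)}$ and $\|\Omega\|\le2^{\mathrm{poly}(b)}$. Hence all eigenvalue gaps are at least $2^{-\mathrm{poly}(b)}$ there. The eigenvalues and the projections
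$$\pi_j=\prod_{k\ne j}\frac{\Omega-\lambda_k}{\lambda_j-\lambda_k}$$
are then holomorphic on the disc and bounded by $2^\beta$, with $\beta=\mathrm{poly}(b)$.

By Cauchy's estimates, the Taylor polynomial of $\pi_j$ of degree $\beta$ approximates $\pi_j$ on $I$ within $1$, and $\dot\pi_j$ within $O(1/|I|)$. Since $\|\pi_j\|=1$ on $I$, this polynomial is bounded by $2$ there. Markov's inequality now gives
$$\|\dot\pi_j\|=O(\beta^2/|I|)\quad\text{on }I.$$
Cut $I$ into $O(N\beta^2)$ equal pieces $[a,a+\tau]$ on which $\tau\sum_j\|\dot\pi_j\|\le1/6$.

*Evolution on one piece.* Put
$$k_0(s,s')=\sum_je^{-i\int_{s'}^s\lambda_j}\pi_j(s)\pi_j(s'),\qquad k_1(s,s')=\sum_je^{-i\int_{s'}^s\lambda_j}\pi_j(s)\dot\pi_j(s').$$
Then $k_0(s,s)=I$ and $\partial_{s'}[k_0(s,s')u(s')]=k_1(s,s')u(s')$. Hence
$$u(s)=k_0(s,a)u(a)+\int_a^sk_1(s,s')u(s')\,ds'.$$
Orthogonality of the projections gives $\|k_0\|\le1$, and by construction $\tau\|k_1\|\le1/6$.

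Both kernels are computable to $\mathrm{poly}(b)$ bits in polynomial time. The $\lambda_j$ come from root finding, the $\pi_j$ from the product formula, and the $\dot\pi_j$ from difference quotients. The phases come from Gaussian quadrature, which converges geometrically by holomorphy. Cauchy's estimates give the Lipschitz bounds.

Rescale each piece to unit length and apply Lemma 2 to $Y(s)=u(s)u(a)^{-1}$, with a small enough $\delta=2^{-\mathrm{poly}(b)}$. Compose the pieces, padding with identities so that their number does not depend on $\Omega$. ∎

### 2.2 Time integration and gate counts

Fix a momentum width $\sigma>0$, and let $\gamma(\xi)=(\pi\sigma^2)^{-d/4}e^{-|\xi|^2/2\sigma^2}$. For $z=(q,p)\in\mathbb T^d\times\mathbb R^d$ and $w\in\mathbb C^N$, define
$$\mathcal G(e_kw)=g_kw,\qquad g_k(z)=\gamma(p-\hbar k)\,e_k(q).$$
The functions $g_k$ are orthonormal, so $\mathcal G$ is an isometry. On phase space, consider
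$$\mathcal L=-i\hbar\big(p\cdot\nabla_q-\nabla v(q)\cdot\nabla_p\big)+V(q)-\tfrac12|p|^2 .$$

Let $\Phi_s(z)=(q_s,p_s)$ be the flow of $\dot q=p$, $\dot p=-\nabla v(q)$. Let the unitary matrix $u_s(z)$ solve
$$i\hbar\,\partial_su_s=\big(V(q_s)-\tfrac12|p_s|^2\big)u_s,\qquad u_0=I.\tag2$$
By the method of characteristics, $\mathcal E(s)=e^{-is\mathcal L/\hbar}$ acts as $(\mathcal E(s)f)(\Phi_sz)=u_s(z)f(z)$. It is unitary by Liouville's theorem.

**Proposition 4.** *Define $\mu_\kappa(\xi)=(\hbar\kappa\cdot\xi-\frac12\hbar^2|\kappa|^2)/\sigma^2$ and*
$$m_0=\tfrac12|\xi|^2I,\qquad m_\kappa=(e^{\mu_\kappa}-1)W_\kappa+\Big(e^{\mu_\kappa}-1-\frac{\hbar\kappa\cdot\xi}{\sigma^2}\Big)v_\kappa I\quad(\kappa\ne0).$$
*Let $\mathcal R(e_kw)=r_kw$, where $r_k(z)=\gamma(p-\hbar k)\sum_\kappa m_\kappa(p-\hbar k)e_{k+\kappa}(q)$. Then*
$$U(s)=K_0(s)+\int_0^sK_1(s-s')U(s')\,ds',\tag3$$
*with $K_0(s)=\mathcal G^\dagger\mathcal E(s)\mathcal G$ and $K_1(s)=-\frac i\hbar\mathcal G^\dagger\mathcal E(s)\mathcal R$.*

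*Proof.* With $\xi=p-\hbar k$, direct calculation gives
$$\mathcal GH(e_kw)=\tfrac12\hbar^2|k|^2\gamma(\xi)e_kw+\sum_\kappa\gamma(\xi-\hbar\kappa)e_{k+\kappa}V_\kappa w,$$
$$\mathcal L\mathcal G(e_kw)=\big(\hbar p\cdot k-\tfrac12|p|^2\big)\gamma(\xi)e_kw+\sum_\kappa\big[\gamma(\xi)V_\kappa-\hbar v_\kappa\,\kappa\cdot\nabla\gamma(\xi)\big]e_{k+\kappa}w.$$
Now $\gamma(\xi-\hbar\kappa)=e^{\mu_\kappa}\gamma(\xi)$ and $\nabla\gamma=-\xi\gamma/\sigma^2$. Subtracting the two expressions yields $\mathcal GH=\mathcal L\mathcal G+\mathcal R$.

The operator $\mathcal R$ is bounded, with $\|\mathcal R\|\le\sum_\kappa\|\gamma m_\kappa\|_{L^2}$. Apply Duhamel's formula to $\mathcal GU(s)$ and multiply by $\mathcal G^\dagger$. ∎

The identity (3) is exact. The exponent $1/3$ comes from minimizing the size of $K_1$ over $\sigma$. Take for $\sigma$ a power of two with
$$2\sigma_0\le\sigma\le4\sigma_0,\qquad \sigma_0=(F\hbar)^{1/3}+n^3\hbar^{1/2}.$$

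Consider the cube $|\xi|_\infty\le\sigma n^{3/2}$. On it $|\xi|\le\sigma n^2$, and so $|\mu_\kappa|\le\frac32\hbar|\kappa|n^2/\sigma\le\frac34$. We use $|e^\mu-1|\le2|\mu|$ and $|e^\mu-1-\mu|\le\mu^2$ for $|\mu|\le1$. On the cube they give
$$\frac{\|m_\kappa\|}{\hbar}\le\frac{n^4\sigma^2}{2\hbar}+\frac{3n^2F}{\sigma}+\frac{3n^7\hbar}{\sigma^2}=:\Lambda_0\le\big(1+F^{2/3}\hbar^{-1/3}\big)\,\mathrm{poly}(n).\tag4$$

From now on in this section, set
$$b=n^2,\qquad P_1=3(n+bn),\qquad P_2=3(P_1+bn),\qquad \Pi=\Pi_{P_2}.$$

**Proposition 5.** *There is $\tau_0=1/\mathrm{poly}(n)$ such that, for $0\le s\le\tau_0$, the operators $\Pi K_0(s)\Pi$ and $\Pi K_1(s)\Pi$ have block encodings of size $\mathrm{poly}(n)$ and error $O(2^{-b})$. The normalizations are $3/2$ and $\Lambda=O(n\Lambda_0)$. The circuits read $s$ from a register, and both operators are Lipschitz in $s$ with constants $2^{\mathrm{poly}(n)}$.*

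*Proof.* By Liouville's theorem, the $(l,k)$ block of $K_1(s)$ is
$$-\frac i\hbar\int\overline{g_l(\Phi_sz)}\;u_s(z)\,r_k(z)\,dz.\tag5$$
For $K_0$, replace $r_k$ by $g_k$ and omit the prefactor. Differentiating under the integral gives the Lipschitz bounds.

We implement a Riemann sum for (5) on the grid $q\in\frac{2\pi}M\mathbb Z_M^d$, $p\in\frac\hbar M\mathbb Z^d$. Here $M=2^{\mathrm{poly}(n)}$ is chosen below, and $c$ denotes the volume of a cell. Only momenta $|p|\le\mathrm{poly}(n)$ occur.

*Lifting to phase space.* Starting from $|k\rangle$, prepare the grid samples of $\gamma(\xi)$ on the cube. This is a product of one-dimensional Gaussian states [24]. Add $\hbar k$ to the $\xi$ register, and apply a QFT of size $M$ to each component of $k$. This implements
$$G:\ |k\rangle\mapsto\sqrt c\,\sum_zg_k(z)|z\rangle,$$
with the sum restricted to $|p-\hbar k|_\infty\le\sigma n^{3/2}$.

For the remainder, use a uniform linear combination over the at most $n+1$ values of $\kappa$. In each term, apply $m_\kappa(\xi)$, add $\hbar k$ to $\xi$, and then shift $k$ to $k+\kappa$ before the QFT. By (4), this block-encodes the analogous map $R$, built from $r_k$, with normalization $O(n\hbar\Lambda_0)$.

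*Trajectories and amplitudes.* The classical vector field is holomorphic and bounded by $\mathrm{poly}(n)$ within distance $1/n$ of each relevant real point. By Cauchy's existence theorem, $(q_s,p_s)$ is holomorphic, and stays in that neighbourhood, for $|s|\le2\tau_0$ with some $\tau_0=1/\mathrm{poly}(n)$. Its Taylor series therefore computes $\Phi_{\pm s}(z)$ to $\mathrm{poly}(n)$ bits in polynomial time.

The same series approximates the generator of (2), rescaled to the unit interval, by a Hermitian polynomial of degree $\mathrm{poly}(n)$. By Lemma 3, we can apply $u_s(z)$, controlled on $(s,z)$, with error $2^{-b}$.

*Transport.* Rounding $\Phi_s$ does not give a permutation of the grid, so we average over small boxes. Put $a=1/(100d)$. Decrease $\tau_0$ so that $\Phi_{\pm s}$ is $(1+a)$-Lipschitz in the maximum norm. This is possible with $\tau_0=1/\mathrm{poly}(n)$, because the Hessian of $v$ has $\ell^\infty$ operator norm at most $n^4$.

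Let $\mathcal B$ and $\mathcal B'$ be the sets of grid vectors with maximum norm at most $\eta$ and $(1+4a)\eta$, respectively. Let $\tilde\Phi_\pm$ be computed grid points within $a\eta$ of $\Phi_{\pm s}$. Since $(1+a)^2+a\le1+4a$,
$$z'\in\tilde\Phi_+(z)+\mathcal B\quad\Longrightarrow\quad z\in\tilde\Phi_-(z')+\mathcal B'.$$

The following two isometries need only uniform superpositions and arithmetic:
$$S_+|z\rangle=|\mathcal B|^{-1/2}\!\!\sum_{z'\in\tilde\Phi_+(z)+\mathcal B}\!\!|z,z'\rangle,\qquad S_-|z'\rangle=|\mathcal B'|^{-1/2}\!\!\sum_{z\in\tilde\Phi_-(z')+\mathcal B'}\!\!|z,z'\rangle .$$
By the implication above, $S_-^\dagger S_+$ block-encodes
$$\mathcal A:\ |z\rangle\mapsto\frac1{|\mathcal B|}\sum_{z'\in\tilde\Phi_+(z)+\mathcal B}|z'\rangle$$
with normalization $(|\mathcal B'|/|\mathcal B|)^{1/2}$. As the grid is refined, this number tends to $(1+4a)^d\le e^{1/25}$. It is thus below $3/2$ in every dimension.

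*Error.* The $(l,k)$ block of $-\frac i\hbar G^\dagger\mathcal A\,\mathrm{diag}(u_s(z))R$ is a Riemann sum for (5), with two changes. The Gaussian tails are dropped, and $\Phi_s(z)$ is replaced by an average over points within $2\eta$ of it.

The tails contribute at most $2^{O(n^2)}e^{-n^3/8}$ to each entry. The matrix has dimension $2^{O(n^2)}$, so their effect in operator norm is below $2^{-b}$.

On the relevant region, the factors in (5) are bounded and Lipschitz with constants $2^{\mathrm{poly}(n)}$ that do not depend on $\eta$ or $M$. Choosing first $\eta=2^{-\mathrm{poly}(n)}$ and then $M$ makes the remaining error smaller than $2^{-b}$.

For $K_0$, use $G$ in place of $R$. The projections $\Pi$ are implemented by flag qubits. ∎

These estimates give the main result.

**Theorem 6.** *There is a circuit on $\mathrm{poly}(n)$ qubits with*
$$N_{\rm Gates}=\big(1+t+tF^{2/3}\hbar^{-1/3}\big)\,\mathrm{poly}(n)$$
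*that maps $\psi_0\otimes|0\rangle$ to within $\varepsilon$ of $U(t)\psi_0\otimes|0\rangle$, for every unit vector $\psi_0\in\operatorname{Ran}\Pi_n$. The circuit is a power of one circuit that is computable in time $\mathrm{poly}(n)$.*

*Proof.* Take $n_{\rm st}=\lceil t\max\{4\Lambda,1/\tau_0\}\rceil$ steps of length $\tau=t/n_{\rm st}$. Let $Y(s)=\Pi U(s)\Pi_{P_1}$.

Lemma 1 gives $\|(1-\Pi)U(s)\Pi_{P_1}\|\le2^{-b}$, and we have $\|K_1\|\le\mathrm{poly}(n)/\hbar$. By (3), $Y$ satisfies the hypothesis of Lemma 2 with kernels $\Pi K_0\Pi_{P_1}$ and $\Pi K_1\Pi$, and with $\delta=2^{-b+O(n)}$. Proposition 5 supplies the block encodings.

By Lemma 1 again, every state $U(j\tau)\psi_0$ lies within $2^{-b}$ of $\operatorname{Ran}\Pi_{P_1}$. The circuit of Lemma 2 therefore advances the normalized truncation of this state by one step, with error $2^{-b/4+O(n)}$. The ancillas return to $|0\rangle$ within this error, so they can be reused.

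The errors add because the circuit is unitary. Since $n_{\rm st}=2^{O(n)}$ and $b=n^2$, the total is at most $2^{-n}\le\varepsilon$. The gate count follows from (4). ∎

**Corollary 7.** *Fix $d$, $N$ and a potential whose values are computable in time polynomial in the number of bits. Let $L=\log_2\frac{2+t}{\hbar\varepsilon}$, let $t$ and $\hbar$ have $O(L)$ bits, and let $\psi_0$ be within $\varepsilon$ of $\operatorname{Ran}\Pi_{\mathrm{poly}(L)}$. If $V$ is real-analytic, the solution can be produced with error $O(\varepsilon)$ using*

- *$(1+t\hbar^{-1/3})\,\mathrm{poly}(L)$ gates for any $N$, and*
- *$(1+t)\,\mathrm{poly}(L)$ gates for $N=1$.*

*If $V$ is only $C^\infty$, the same bounds hold with $\mathrm{poly}(L)$ replaced by $O(2^{\eta L})$, for every fixed $\eta>0$.*

*Proof.* Replace $V$ by a trigonometric interpolant with uniform error at most $2^{-L}$. By Duhamel's formula, the solution changes by at most $\varepsilon$. The degree needed is $O(L)$ in the analytic case, and $O(2^{\eta'L})$ for every $\eta'>0$ in the smooth case. The quantity $F$ stays bounded, and it vanishes for $N=1$. Apply Theorem 6. ∎

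The condition on $\psi_0$ holds for WKB data with analytic periodic amplitude and phase, by shifting the contour in the Fourier integral.

### 2.3 Gate counts for physical observables

Amplitude estimation [25], applied to a Hadamard test, gives the following.

**Corollary 8.** *Suppose that $\psi_0\in\operatorname{Ran}\Pi_n$ can be prepared, and an observable $O$ block-encoded with normalization one, by $\mathrm{poly}(n)$ gates. Then $\langle\psi(t),O\psi(t)\rangle$ can be estimated to within $O(\varepsilon)$, with failure probability $\delta$, using*
$$\big(1+t+tF^{2/3}\hbar^{-1/3}\big)\,\varepsilon^{-1}\log(1/\delta)\,\mathrm{poly}(n)$$
*gates.*

For $N=1$, the corresponding total in [1] scales as $t^{3/2}\varepsilon^{-3/2}$ and requires $\hbar<\sqrt{\varepsilon/t}$. Corollary 8 has no such restriction. It also covers times beyond the Ehrenfest time.

### 2.4 High-dimensional cases

Theorem 6 contains no factor exponential in $d$. Suppose that $V$ is a sum of $\mathrm{poly}(d)$ uniformly analytic terms, each involving a bounded number of coordinates. Truncating each term separately gives $n=\mathrm{poly}(d,N,L)$. This covers many-body potentials with analytic pair or few-body interactions.

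## 3 Lower bounds

### 3.1 Embedding an iterated circuit

The hard instances are periodic versions of the linear vibronic coupling model. Some electronic states serve as a clock. Others imitate two oscillators, into which the nuclear modes are swapped for processing.

**Theorem 9.** *Let $C$ be a circuit of two-qubit gates, from a fixed universal set, on qubits $0,\dots,\nu$. Let $T\ge1$ be an integer, and let $t\in[1,T^{3/4}]$ and $f\in(0,1]$ be rational. Let $b$ bound $\nu$, the number of gates, and the bit lengths of $T,t,f$.*

*In time $\mathrm{poly}(b)$ one can compute an instance of (1) with $d=\nu$, $n=\mathrm{poly}(b)$ and*
$$V(x)=A_0+\sum_{j=1}^\nu A_j\sin x_j,\qquad F\le f,\qquad tf^{2/3}\hbar^{-1/3}\le T\,\mathrm{poly}(b),$$
*together with a projector $O$ on $\mathbb C^N$ and a Gaussian initial state*
$$\psi_0\propto\sum_{\hbar|k|_\infty\le1}e^{-\ell^2|k|^2/2}e_k\,w,\qquad w\in\mathbb C^N .$$
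*The population $\langle\psi(t),O\psi(t)\rangle$ is within $1/10$ of the probability that qubit $0$ of $C^T|0\rangle$ is measured to be $1$.*

*Proof.* We may assume that $b$ exceeds an absolute constant.

*Step 1: exact periodic control.* Take $\nu$ nuclear modes $(y_j,p_j)$ with $p_j=-i\partial_{y_j}$. Add two auxiliary oscillators and a two-level system that holds qubit $0$. Encode qubit $j\ge1$ in the two lowest Hermite functions of $y_j$. In a *code state*, the auxiliary oscillators are in their ground states.

We construct a $1$-periodic Hamiltonian
$$\mathsf H(\theta)=\tfrac12|p|^2+c_0(\theta)+\sum_jy_jc_j(\theta),$$
where the $c_j$ do not act on the nuclear modes. Divide the period into $\mathrm{poly}(b)$ equal slots, each containing one pulse.

The pulse shapes are built from rescaled copies of the bump $s^{2b+2}(1-s)^{2b+2}\mathbf 1_{[0,1]}(s)$, normalized to unit integral. This bump is $C^{2b+1}$. By Markov's inequality, its $k$th derivative is at most $\mathrm{poly}(b)^{k+1}$.

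In the interaction picture of $\frac12|p|^2$, the operator $y_j$ becomes $y_j+\theta p_j$. We use two kinds of pulse.

1. The pulse $c_0=\varphi(\theta)Z$, with $\int\varphi=1$, applies $e^{-iZ}$.
2. Let $Z$ be an auxiliary position or momentum. Take $c_j=\varphi(\theta)Z$, where $\varphi$ combines two bumps so that $\int\varphi=\alpha$ and $\int\theta\varphi=\beta$. Commutators at different times are multiples of $Z^2$, so the Magnus series terminates. The pulse applies $e^{-iZ(\alpha y_j+\beta p_j)}e^{i\vartheta Z^2}$, with a computable real $\vartheta$. A pulse of the first kind removes the second factor. For $|\alpha|,|\beta|\le1$, the amplitudes and $|\vartheta|$ are $\mathrm{poly}(b)$.

Let $(X,\Xi)$ be the position and momentum of an auxiliary oscillator. These pulses implement
$$S=e^{-iy_j\Xi}\,e^{ip_jX}\,e^{-iy_j\Xi},\qquad (S\phi)(y_j,X)=\phi(X,-y_j).$$
Thus $S$ moves the state of mode $j$ into the auxiliary oscillator.

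To perform a gate of $C$, move the nuclear qubits involved into the auxiliaries. Apply the gate by a pulse of the first kind, whose generator is supported on the two lowest levels of those oscillators. Then move the qubits back.

After the last gate, apply $S^{-1}e^{i\Xi^2/2}S=e^{ip_j^2/2}$ for every $j$. This cancels the free evolution over the period. One period of $\mathsf H$ therefore acts on code states exactly as $C$.

Let $\phi(\theta)$ be the solution starting from the code state of $|0\rangle$. Then $\phi(T)$ encodes $C^T|0\rangle$.

*Step 2: moments.* Let $\mathcal N$ count the quanta in the auxiliary oscillators. Let each $D_i$ be one of the operators $y_j$, $p_j$, $\mathcal N$. We claim that, for some $Q_0=\mathrm{poly}(b)$,
$$\|D_1\cdots D_l\,\partial_\theta^k\phi(\theta)\|\le Q_0^{\,l+k}\qquad(\theta\ge0,\ l+k\le2b+1).\tag6$$

At each time, $\phi(\theta)=\mathsf G\phi'$, where $\phi'$ has at most $\nu$ quanta in total and $\mathsf G$ is a Gaussian unitary with symplectic matrix of norm $\mathrm{poly}(b)$. Indeed, $\mathsf G$ consists of the free evolution within the current period, the completed factors $e^{ip_j^2/2}$, and a bounded number of whole or partial pulses. During a gate pulse, $\mathsf G$ is the free evolution alone and commutes with the gate generator.

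The derivative $\partial_\theta^k\phi$ is a sum of at most $k!$ terms of the form $\mathsf H^{(i_1)}\cdots\mathsf H^{(i_m)}\phi$, up to phases, with $\sum_r(i_r+1)=k$. After conjugation by $\mathsf G$, each factor $D_i$ or $\mathsf H^{(i)}$ changes the number of quanta by at most two. On states with $O(b)$ quanta, these factors have norms at most $\mathrm{poly}(b)$ and $\mathrm{poly}(b)^{i+1}$, respectively. This proves (6).

*Step 3: a finite clock.* Regard $\theta\in\mathbb R/\mathbb Z$ as a coordinate, with momentum $\hat n=-i\partial_\theta$. Let $\chi$ be the bump rescaled to $[0,1/(100Q_0)]$ and normalized in $L^2$. Differentiation shows that
$$\Psi(s,\theta)=\sum_{r\in\mathbb Z}\chi(\theta+r-s)\,\phi(\theta+r)$$
solves the autonomous equation $i\partial_s\Psi=(\hat n+\mathsf H(\theta))\Psi$.

By (6), $\|\Psi(s)-\chi\otimes\phi(s)\|\le1/100$ at integer times $s$. By (6) and Leibniz's rule, there is also $Q_1=\mathrm{poly}(b)$ with
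$$\|D_1\cdots D_l\,\hat n^k\Psi(s)\|\le Q_1^{\,l+k}\qquad(s\ge0,\ l+k\le2b+1).\tag7$$

Let $\mathsf P$ project onto $|\hat n|\le2Q_1$ and $\mathcal N\le2Q_1$. The truncated clock, the truncated auxiliaries and qubit $0$ form the electronic space $\mathbb C^N$, with $N=\mathrm{poly}(b)$. Define
$$B_0=\mathsf P(\hat n+c_0)\mathsf P,\qquad B_j=\mathsf Pc_j\mathsf P .$$
These matrices have norm $\mathrm{poly}(b)$, and their entries are computable to any precision in polynomial time. We have
$$\Big(i\partial_s-\tfrac12|p|^2-B_0-\sum_jy_jB_j\Big)\mathsf P\Psi=\mathsf P\Big(c_0+\sum_jy_jc_j\Big)(1-\mathsf P)\Psi.\tag8$$

Apply (7) with $2b$ factors $\hat n$, and then with $2b$ factors $\mathcal N$. This bounds $\|(1-\mathsf P)\Psi\|$ and $\|(1-\mathsf P)y_j\Psi\|$ by $2Q_14^{-b}$. Since $\|\mathsf Pc_j\|\le\mathrm{poly}(b)$, the right side of (8) has norm at most $4^{-b}\mathrm{poly}(b)$. Rounding the $B_j$ to $\mathrm{poly}(b)$ bits preserves this bound.

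*Step 4: rescaling.* Let $Q\ge2\sum_{j\ge0}\|B_j\|$ be a sufficiently large polynomial in $b$. Set
$$t_0=\frac tT,\qquad \ell=\frac{ft_0^2}Q,\qquad \hbar=\frac{\ell^2}{t_0},\qquad V=\frac\hbar{t_0}\Big(B_0+\sum_jB_j\frac{\sin x_j}\ell\Big).$$
Then $\hbar/(t_0\ell)=f/Q$, so $F\le f$ and $\sum_\kappa\|V_\kappa\|\le1$. Moreover, $tf^{2/3}\hbar^{-1/3}=Q^{2/3}T$.

Put $x=\ell y$ and measure time in units of $t_0$. Equation (1) becomes
$$i\partial_s\psi=\Big(\tfrac12|p|^2+B_0+\sum_jB_j\frac{\sin\ell y_j}\ell\Big)\psi,\qquad0\le s\le T.$$

Let $\zeta(x)$ be a product of fixed even cutoffs, each equal to one on $[-1,1]$ and supported in $(-2,2)$. Then $\zeta(\ell y)\mathsf P\Psi$ is a function on the torus. We use
$$|\ell^{-1}\sin\ell y_j-y_j|\le\ell^2|y_j|^3/6,\qquad |\partial_j\zeta(\ell y)|=O(\ell|y_j|).$$
Together with (7) and (8), these show that its residual in the rescaled equation is at most $(4^{-b}+\ell^2)\,\mathrm{poly}(b)$. The polynomial here does not depend on $Q$.

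We have $T\le2^b$ and $T\ell^2=f^2t^4/(T^3Q^2)\le Q^{-2}$. By Duhamel's formula, the accumulated error is at most $(2^{-b}+Q^{-2})\,\mathrm{poly}(b)$.

Take for $w$ the normalized projection under $\mathsf P$ of the electronic factor of $\chi\otimes\phi(0)$. The state $\psi_0$ is then a periodized Gaussian of width $\ell$, truncated at $\ell|k|_\infty\le\ell/\hbar$, and $\ell/\hbar\ge Q$. Periodization, truncation and the cutoffs $\zeta$ and $\mathsf P$ change the states by at most $(2^{-b}+Q^{-1})\,\mathrm{poly}(b)$.

Add the two errors of $1/100$ at $s=0$ and $s=T$. For large $Q$, the final state is within $1/25$ of $\chi\otimes\phi(T)$. Let $O$ project qubit $0$ onto $|1\rangle$. The two probabilities then differ by at most $2/25$. ∎

### 3.2 Consequences

Consider instances of the form in Theorem 9, with $t=1$, $F\le1$ and $\hbar$ given in binary.

**Corollary 10.**

*(a) Deciding whether the population is at least $2/3$ or at most $1/3$ is PSPACE-complete.*

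*(b) Suppose that a bounded-error quantum algorithm estimates the population to within $1/10$ using $\hbar^{-\alpha}\mathrm{poly}(n)$ gates. Then the output probability of any iterated circuit $C^T$ can be estimated to within $1/5$ using $T^{3\alpha}\mathrm{poly}(b)$ gates. In particular, satisfiability of arbitrary Boolean circuits with $m$ inputs can be decided with $2^{3\alpha m/2}\,\mathrm{poly}(\text{size})$ gates.*

*Proof.* (a) Computing an output bit of $C^T$, for a reversible circuit $C$ and $T$ in binary, is PSPACE-hard [26]. Theorem 9 transfers this hardness. Theorem 6 solves the problem in quantum polynomial space, which equals PSPACE [27].

(b) With $t=f=1$, the construction gives $\hbar^{-1}=Q^2T^3$. This proves the first claim.

For the second, use a counter to make $C$ prepare $2^{-m/2}\sum_x|x\rangle|g(x)\rangle$ in its first iteration, where $g$ is the Boolean circuit and its value is stored in qubit $0$. In later iterations, let $C$ apply a Grover step.

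If the fraction of solutions is $\sin^2\vartheta$, then $j$ Grover steps give success probability $\sin^2((2j+1)\vartheta)$. This is zero when there is no solution. Otherwise it is at least $1/2$ for some $j\in\{0,1,2,4,\dots,2^{\lceil m/2\rceil}\}$. Estimates with error $1/5$ distinguish the two cases. ∎

Any $\alpha<1/3$ would thus give a polynomial speedup for all iterated circuits, including Grover search on general circuits. Also, the $\hbar$-independent step counts for scalar observables [1–6] cannot extend to polylogarithmic gate counts for general matrix potentials, unless BQP = PSPACE.

## 4 Summary and discussions

The cost of simulating (1) is governed by the time scale $\hbar^{1/3}F^{-2/3}$. Over this time, forces that depend on the electronic state displace a wave packet by about its own width. One such step can be implemented with $\mathrm{poly}(n)$ gates, whatever the crossing structure. Conversely, $\mathrm{poly}(b)$ such steps can carry out an arbitrary circuit of size $b$. For scalar potentials this time scale is absent, and the dependence on $\hbar$ is polylogarithmic.

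The results have limits. The polynomial in Theorem 6 has not been optimized, and no practical advantage at chemical values of $\hbar$ is claimed. The bound is polynomial in $N$, so it concerns models with few electronic states. Finite smoothness of $V$, or slow decay of the initial momentum distribution, enters through a larger $n$.

The optimality statement is a reduction, not an unconditional circuit lower bound. Its instances depend on $C$ and $T$, and their $d$ and $N$ grow polynomially with $b$. It remains open whether the exponent $1/3$ is necessary for a fixed two-level conical intersection.

## References

1. S. Jin, X. Li, N. Liu, *Quantum simulation in the semi-classical regime*, Quantum 6, 739 (2022).
2. W. Bao, S. Jin, P. Markowich, J. Comput. Phys. 175 (2002).
3. C. Lasser, C. Lubich, Acta Numerica 29 (2020).
4. F. Golse, S. Jin, T. Paul, Found. Comput. Math. 21 (2021).
5. Y. Borns-Weil, D. Fang, *Uniform observable error bounds of Trotter formulae for the semiclassical Schrödinger equation* (2022).
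6. D. Fang, C. Qu, *Uniform semiclassical observable error bound of Trotter–Suzuki splitting: a simple algebraic proof* (2025).
7. S. Jin, C. Ma, *Wavelength-uniform quantum algorithms for mixed-state quantum dynamics*, arXiv:2609.07384.
8. G. H. Low, N. Wiebe, *Hamiltonian simulation in the interaction picture*, arXiv:1805.00675.
9. A. Childs, J. Leng, T. Li, J.-P. Liu, C. Zhang, *Quantum simulation of real-space dynamics*, arXiv:2203.17006.
10. P. Ollitrault, G. Mazzola, I. Tavernelli, Phys. Rev. Lett. 125, 260511 (2020).
11. D. Motlagh et al., *Quantum algorithm for vibronic dynamics: case study on singlet fission solar cell design*, Quantum Sci. Technol. (2025).
12. J. Courtney, *An oracle-free quantum algorithm for nonadiabatic quantum molecular dynamics*, arXiv:2604.19319.
13. M. Herman, E. Kluk, Chem. Phys. 91 (1984); T. Swart, V. Rousse, arXiv:0712.0752.
14. D. Bondar, F. Gay-Balmaz, C. Tronci, arXiv:1802.04787.
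15. H. F. Smith, Ann. Inst. Fourier 48 (1998).
16. B. Georgeot, O. Giraud, *Quantum computing of semiclassical formulas*, arXiv:0801.4660.
17. D. Berry, A. Childs, R. Cleve, R. Kothari, R. Somma, Phys. Rev. Lett. 114, 090502 (2015).
18. T. Kato, J. Phys. Soc. Japan 5 (1950).
19. J. Howland, Math. Ann. 207 (1974).
20. M. Woods, R. Silva, J. Oppenheim, Ann. Henri Poincaré 20 (2019).
21. Y. Atia, D. Aharonov, arXiv:1610.09619.
22. A. Gilyén, Y. Su, G. H. Low, N. Wiebe, STOC (2019).
23. V. Pan, J. Symbolic Comput. 33 (2002).
24. A. Kitaev, W. Webb, arXiv:0801.0342.
25. G. Brassard, P. Høyer, M. Mosca, A. Tapp, Contemp. Math. 305 (2002).
26. D. Eppstein, *The complexity of iterated reversible computation*, TheoretiCS 2 (2023).
27. J. Watrous, Comput. Complexity 12 (2003).
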